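\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,latexsym}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{defi}[lemma]{Definition}
\newtheorem{rmk}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Me}[1]{\langle #1\rangle}
\newcommand{\ES}{\hfill$\Box$}
\newcommand{\EP}{\hfill\rule{2mm}{2mm}\medskip}
\newcommand{\prova}{\noindent{\it Proof. }}
\DeclareMathOperator{\meas}{meas}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{\bf A short proof of stability for \\ quasi-periodically perturbed Hill's equations}
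\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gentile, Cortez and Barata proved that the quasi-periodic solutions of a stable Hill's equation with Diophantine frequencies survive an arbitrary analytic quasi-periodic perturbation $\eps p_1$, for all $\eps$ in a Cantor set of density one at the origin. We give a short, self-contained proof of their theorem. We prescribe the proper frequency, add a constant to the potential, and solve the scalar Riccati equation by Newton's method. An exact identity shows that the added constant is real and increases with the frequency. This allows us to locate its zeros without estimating any parameter derivative along the iteration. The excluded set of values of $\eps$ turns out to be exponentially small.
\end{abstract}

\section{Introduction}

The subject of this paper is the equation
\begin{equation}\label{eq:hill}
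\ddot\phi+\bigl(p_0(t)+\eps p_1(t)\bigr)\phi=0 ,
\end{equation}
with $\eps$ a small real parameter. The potential $p_0$ is real analytic and periodic with frequency $\omega_0$. The perturbation $p_1$ is real analytic and quasi-periodic: it is a real analytic function on $\T^A$, $A\ge1$, evaluated at $\underline\omega_1t$. At $\eps=0$ the equation is supposed to be stable, so that it has a fundamental system of two complex conjugate quasi-periodic Floquet solutions $\phi_0,\phi_0^*$ (see Ref.~\cite{MW}). The mean angular velocity $\Omega_0$ of $\phi_0$ is called the proper frequency. One asks for which $\eps$ the solutions are still quasi-periodic.

When $p_0$ is constant, (\ref{eq:hill}) is a quasi-periodic Schr\"odinger equation, whose Floquet solutions were constructed in Refs.~\cite{DS,Ru80,MP,El}. There one avoids resonances by moving the energy. In (\ref{eq:hill}) only $\eps$ can be moved, and the proper frequency may respond to it at a very high order, or not at all. Jorba and Sim\'o \cite{JS} treated linear systems of this kind under a non-degeneracy condition, and excluded an exponentially small set of parameters; see also Ref.~\cite{XZ}. Gentile, Cortez and Barata \cite{GCB} showed that for (\ref{eq:hill}) no such condition is needed. Their proof resums a tree expansion by a multiscale analysis, controls Whitney derivatives of the resummed propagators, and uses a second convergence argument when the frequency does not move. Results without non-degeneracy conditions were later obtained for more general two-dimensional systems by KAM iteration \cite{WX,LX,XL}. Among these, the reducibility theorem of Xu and Lu \cite{XL} is the closest to our problem.

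To state the result as in Ref.~\cite{GCB}, normalize $\phi_0(0)=1$ and write
\begin{equation}\label{eq:g}
\phi(t)=\phi_0(t)\exp\Bigl(i\int_0^tg(t')\,{\rm d}t'\Bigr),\qquad g=i\eps Qu,\qquad Q=\phi_0^{-2}.
\end{equation}
This Ansatz leads from (\ref{eq:hill}) to the generalized Riccati equation
\begin{equation}\label{eq:u}
\dot u=R+\eps Qu^2,\qquad R=p_1\phi_0^2 .
\end{equation}
We denote averages by $\Me{\cdot}$ and Lebesgue measure by $\meas$.

\begin{theorem}\label{theo:main}
Let $p_0$, $p_1$ and $\Omega_0$ be as above, and set $\omega=(\underline\omega_1,\omega_0)\in\R^{A+1}$. Suppose that, for some $C_0>0$ and $\tau>A+1$,
\begin{equation}\label{eq:dio}
|\omega\cdot\nu+l\,\Omega_0|\ge\frac{C_0}{(|\nu|+|l|)^{\tau}}\qquad\forall\,(\nu,l)\in(\Z^{A+1}\times\Z)\setminus\{0\}.
\end{equation}
Then there are constants $\eps_0,c,C>0$ and a compact set $\calE\subset[-\eps_0,\eps_0]$ with the following properties.
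\begin{itemize}
\item[{\bf (a)}] The set $\calE$ has density one at the origin. More precisely,
\[
\meas\bigl([-r,r]\setminus\calE\bigr)\le C\exp\bigl(-c\,r^{-1/(2\tau)}\bigr),\qquad 0<r\le\eps_0 .
\]
\item[{\bf (b)}] For every $\eps\in\calE$ equation (\ref{eq:hill}) is reducible, and (\ref{eq:u}) and (\ref{eq:hill}) have solutions
\[
u(t)=e^{2i\Omega_0t}\sum_{\nu\in\Z^{A+1}}U_\nu(\eps)\,e^{i\omega\cdot\nu t},\qquad
\phi(t)=e^{i\Omega_\eps t}\sum_{\nu\in\Z^{A+1}}\Phi_\nu(\eps)\,e^{i\omega\cdot\nu t},
\]
related by (\ref{eq:g}). The frequency $\Omega_\eps=\Omega_0+\Me{g}=\Omega_0+i\eps\Me{Qu}$ is real. The coefficients decay exponentially in $|\nu|$, so both series converge absolutely and uniformly in $t$.
\item[{\bf (c)}] One of two cases occurs. In the first, $\calE$ is a Cantor set and $c|\eps|^j\le|\Me{g}|\le C|\eps|^j$ on $\calE$, for some integer $j\ge1$. In the second, $\calE=[-\eps_0,\eps_0]$, one has $\Me{g}=0$ and $\Omega_\eps=\Omega_0$ throughout, and $u$ and $\phi$ are analytic in $\eps$. The second case occurs if $\Me{g}=0$ for a single non-zero $\eps\in\calE$, and also if $\Me{g}=0$ to all orders of perturbation theory. \ES
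\end{itemize}
\end{theorem}

This is Theorem~1 of Ref.~\cite{GCB}, with a sharper bound on the excluded set. The condition $\omega\cdot\nu+2\Omega_0\neq0$, which is listed separately there, follows from (\ref{eq:dio}).

The proof has three steps. First we prescribe a non-resonant frequency $\Omega$ close to $\Omega_0$ and find a constant $E(\Omega,\eps)$, the counterterm, such that the potential $p_0+\eps p_1+E$ has a Floquet solution with frequency $\Omega$. For this we apply Newton's method to the equation for $\dot\phi/\phi$. The linearized equation is solved by an integrating factor, and the new error is exactly the square of the correction. Next, by subtracting two Riccati equations, we see that $E$ is real, and is increasing and bi-Lipschitz in $\Omega$. Finally we solve $E(\Omega,\eps)=0$ for $\Omega$. Either the holomorphic function $E(\Omega_0,\cdot)$ vanishes identically, and there is nothing to do, or it has a zero of finite order, and an elementary sublevel estimate applies.

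No trees, resummations or cancellations are involved. In comparison with the usual KAM reducibility schemes, there are no Fourier truncations and no changes of variables to compose. The small divisors are the same at every step, so no parameters are removed during the iteration. No Lipschitz or Whitney norms are propagated, and no function has to be extended off a Cantor set. One iteration serves both cases in (c). Only textbook facts are used without proof.

The ingredients have a history. The reduction to a Riccati equation is that of Ref.~\cite{GCB}, which builds on Refs.~\cite{Ba,Ge}. Newton's method for Riccati equations is classical under the name of quasilinearization \cite{Ka}. Counterterms are the modifying terms of Moser \cite{Mo}, and Puig and Sim\'o \cite{PS} exploited their analytic dependence on parameters for quasi-periodic Hill's equations. Labelling energies by rotation numbers goes back to Refs.~\cite{DS,Ru80}, and we take from Ref.~\cite{Ru80} the use of non-resonance conditions weaker than a power law. The alternative in (c) is present in Refs.~\cite{GCB,WX}. Eliasson, Fayad and Krikorian \cite{EFK} derive an analogous alternative for invariant tori from a counterterm theorem. Identity (\ref{eq:identity}) is a finite-difference form of the formula of Johnson and Moser \cite{JM} for the derivative of the Floquet exponent with respect to the energy. Lemma~\ref{lem:sublevel} is a well-known estimate \cite{Py,CCW}. Our contribution is to combine these tools so that all quantitative information on the parameters is obtained after the limit has been taken.

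The plan is the following. Section~\ref{sec:pert} introduces the counterterm and solves the linearized equation, and Section~\ref{sec:conv} carries out the iteration. Section~\ref{sec:counter} shows that the counterterm is real and monotone. In Section~\ref{sec:measure} we estimate the set of $\eps$ for which it can be made to vanish. Section~\ref{sec:solution} returns to equations (\ref{eq:hill}) and (\ref{eq:u}), and Section~\ref{sec:null} deals with the case in which the proper frequency stays fixed.

\subsection{Basic notations}

We write $\T=\R/2\pi\Z$, $z^*$ for the complex conjugate of $z$, and $|\nu|$ for the $\ell^1$-norm of $\nu\in\Z^{A+1}$. A function $f$ on $\T^{A+1}$ is identified with the quasi-periodic function $f(\omega t)$. The time derivative then becomes $D=\omega\cdot\partial_\theta$, and $\Me{f}$ is the mean of $f$ over the torus. For $s\ge0$ let $\calA_s$ be the space of functions $f=\sum_\nu f_\nu e^{i\nu\cdot\theta}$ with
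\[
\|f\|_s=\sum_{\nu\in\Z^{A+1}}|f_\nu|\,e^{s|\nu|}<\infty .
\]
It is a Banach algebra, and $\sup|f|\le\|f\|_0\le\|f\|_s$. If $\Me{f}=0$, then $D^{-1}f$ denotes the primitive with zero average.

The letters $c$ and $C$ stand for positive constants which depend only on the data of Theorem~\ref{theo:main} and may change from line to line.

\section{Perturbative setting}\label{sec:pert}

\subsection{Unperturbed equation}

The Wronskian $W=\im(\dot\phi_0\phi_0^*)$ is a non-zero constant, so $\phi_0$ never vanishes. By Floquet's theorem $m_0=\dot\phi_0/\phi_0$ is analytic and periodic. Since $|\phi_0|$ is periodic and $\Omega_0$ is the mean angular velocity of $\phi_0$, we have $\Me{m_0}=i\Omega_0$. Hence
\begin{equation}\label{eq:m0}
\phi_0=e^{i\Omega_0t+b_0},\qquad m_0=i\Omega_0+Db_0,\qquad Dm_0+m_0^2+p_0=0 ,
\end{equation}
with $b_0$ analytic and periodic. Theorem~\ref{theo:main} for $(\phi_0^*,-\Omega_0)$ is the complex conjugate of Theorem~\ref{theo:main} for $(\phi_0,\Omega_0)$. We may therefore assume $W>0$, that is
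\begin{equation}\label{eq:rho}
\rho:=\im m_0=W/|\phi_0|^2>0 .
\end{equation}
We fix $\sigma>0$ such that $p_0$, $p_1$, $b_0$ and $m_0$ belong to $\calA_{2\sigma}$.

\subsection{Perturbed equation and the counterterm}

The function $e^{i\Omega t+b(\omega t)}$ solves Hill's equation with potential $p_0+\eps p_1+E$ if and only if
\begin{equation}\label{eq:riccati}
\calF(b,E):=Dm+m^2+p_0+\eps p_1+E=0,\qquad m:=i\Omega+Db .
\end{equation}
We regard $\Omega$ and $\eps$ as parameters. The unknowns are the function $b$ and the constant $E\in\C$. For $h$ with zero average and $\lambda\in\C$ one has
\begin{equation}\label{eq:taylor}
\calF(b+D^{-1}h,E+\lambda)=\calF(b,E)+(D+2m)h+\lambda+h^2 .
\end{equation}

We now specify the allowed values of $\Omega$. Put $\Delta_\nu=\gamma e^{-\sqrt{|\nu|}}$. By (\ref{eq:dio}) we can fix $\gamma\in(0,1]$ so that
\begin{equation}\label{eq:Delta}
|\omega\cdot\nu|\ge\Delta_\nu\quad(\nu\ne0),\qquad|\omega\cdot\nu+2\Omega_0|\ge2\Delta_\nu\quad(\text{all }\nu).
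\end{equation}
Define
\[
I_\nu=\{\Omega\in\R:\ |\omega\cdot\nu+2\Omega|<\Delta_\nu\},\qquad K=\R\setminus\bigcup_{\nu\in\Z^{A+1}}I_\nu .
\]
The interval $I_\nu$ has length $\Delta_\nu$. The set $K$ is closed and contains $\Omega_0$. It has empty interior, because the numbers $\omega\cdot\nu$ are dense in $\R$.

Since $\sqrt x-\delta x\le1/(4\delta)$ for $x\ge0$, division of the Fourier coefficients gives
\begin{equation}\label{eq:div}
\|(D+2i\Omega)^{-1}f\|_{s-\delta}\le\gamma^{-1}e^{1/(4\delta)}\|f\|_s,\qquad\Omega\in K,\quad0<\delta\le s .
\end{equation}
The same bound holds for $D^{-1}f$ when $\Me{f}=0$.

\begin{rmk}
The sequence $\Delta_\nu$ decays slowly enough for Newton's method to converge, and fast enough for $\sum_\nu\Delta_\nu^{1/j}$ to be finite for every $j$. This lets us choose $K$ before the order of degeneracy $j$ is known.
\end{rmk}

\subsection{Linearized equation}

For $\Omega\in K$, the operator $D+2m=e^{-2b}(D+2i\Omega)e^{2b}$ is invertible on analytic functions, with inverse
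\[
G_{b,\Omega}f=e^{-2b}(D+2i\Omega)^{-1}\bigl(e^{2b}f\bigr).
\]
By (\ref{eq:div}) and dominated convergence in the Fourier series, the map
\begin{equation}\label{eq:map}
\calA_s\times K\times\calA_s\ni(b,\Omega,f)\longmapsto G_{b,\Omega}f\in\calA_{s-\delta}
\end{equation}
is continuous. It is also holomorphic in $(b,f)$.

Write $G_0=G_{b_0,\Omega_0}$ and $v=G_01$, so that $Dv=1-2m_0v$. The imaginary part of the last equation in (\ref{eq:m0}) is $D\rho=-2\rho\re m_0$. These two relations give $D(v/\rho)=1/\rho-2iv$, and averaging yields
\begin{equation}\label{eq:twist}
2i\Me{G_01}=\Me{1/\rho}>0 .
\end{equation}

\begin{lemma}\label{lem:step}
There are constants $\eta\in(0,1]$ and $C_1\ge1$ with the following property. Let $\sigma\le s-2\delta<s\le2\sigma$, let $\Omega\in K$ with $|\Omega-\Omega_0|\le\eta$, let $\|b-b_0\|_s\le\eta$, and put $G=G_{b,\Omega}$. Then $\Me{G1}\ne0$, and for every $f\in\calA_s$ the quantities
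\begin{equation}\label{eq:step}
\lambda=-\Me{Gf}/\Me{G1},\qquad h=-G(f+\lambda)
\end{equation}
satisfy $\Me{h}=0$, $f+(D+2m)h+\lambda=0$, and
\[
\max\bigl\{|\lambda|,\ \|h\|_{s-2\delta},\ \|D^{-1}h\|_{s-2\delta}\bigr\}\le C_1e^{1/(2\delta)}\|f\|_s .
\]
\ES
\end{lemma}

\prova The function $\Me{G_{b,\Omega}1}$ is continuous on $\calA_\sigma\times K$. By (\ref{eq:twist}) we can thus choose $\eta$ so that $|\Me{G1}|\ge c$. The two equations for $h$ are immediate from (\ref{eq:step}).

We have $\|e^{\pm2b}\|_s\le\exp(2\|b_0\|_{2\sigma}+2)$, so (\ref{eq:div}) gives
\[
\|Gf\|_{s-\delta}\le Ce^{1/(4\delta)}\|f\|_s,\qquad|\Me{Gf}|\le\|Gf\|_0\le C\|f\|_\sigma .
\]
Hence $|\lambda|\le C\|f\|_s$ and $\|h\|_{s-\delta}\le Ce^{1/(4\delta)}\|f\|_s$. The bound on $D^{-1}h$ follows at the cost of another loss $\delta$ and another factor $\gamma^{-1}e^{1/(4\delta)}$. \EP

\section{Convergence of the iteration}\label{sec:conv}

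For $\xi>0$ set
\[
K_\xi=K\cap[\Omega_0-\xi,\Omega_0+\xi],\qquad\calP_\xi=K_\xi\times\{\eps\in\C:\ |\eps|<\xi\}.
\]

\begin{prop}\label{prop:newton}
If $\xi$ is small enough, equation (\ref{eq:riccati}) has a solution $(b,E)$ for every $(\Omega,\eps)\in\calP_\xi$, such that $(b,m,E)\in\calA_\sigma\times\calA_\sigma\times\C$ is continuous on $\calP_\xi$, is holomorphic in $\eps$, and equals $(b_0,m_0,0)$ at $(\Omega_0,0)$. \ES
\end{prop}

\prova Start from $b_0$ and $E_0=0$. By (\ref{eq:m0}) the initial error is
\[
f_0=\calF(b_0,0)=2i(\Omega-\Omega_0)m_0-(\Omega-\Omega_0)^2+\eps p_1 ,
\]
so $\|f_0\|_{2\sigma}\le C\xi$ for $\xi\le\eta$. Given $b_k$, $E_k$ and $f_k=\calF(b_k,E_k)$, define $\lambda_k$ and $h_k$ by (\ref{eq:step}) with $b=b_k$ and $f=f_k$, and put
\[
b_{k+1}=b_k+D^{-1}h_k,\qquad E_{k+1}=E_k+\lambda_k .
\]
Then (\ref{eq:taylor}) gives $f_{k+1}=h_k^2$. To control the iteration set
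\[
s_k=\sigma\bigl(1+(2/3)^k\bigr),\qquad\Gamma_k=\bigl(C_1e^{3/\sigma}\bigr)^{(3/2)^k},\qquad y_k=\Gamma_k^4\,\|f_k\|_{s_k},
\]
and take $\xi$ so small that $y_0\le\eta/2$. We claim that for all $k\ge0$
\begin{equation}\label{eq:induction}
y_k\le2^{-k-1}\eta,\qquad\|b_k-b_0\|_{s_k}\le(1-2^{-k})\,\eta .
\end{equation}
This is true for $k=0$. If it holds for some $k$, Lemma~\ref{lem:step} applies with $s=s_k$ and $2\delta=s_k-s_{k+1}=(\sigma/3)(2/3)^k$. Since $C_1e^{1/(2\delta)}\le\Gamma_k$, it gives
\begin{equation}\label{eq:increments}
\max\bigl\{|\lambda_k|,\ \|h_k\|_{s_{k+1}},\ \|b_{k+1}-b_k\|_{s_{k+1}}\bigr\}\le\Gamma_k\|f_k\|_{s_k}\le y_k .
\end{equation}
As $\Gamma_{k+1}^4=\Gamma_k^6$, we obtain
\[
y_{k+1}\le\Gamma_k^6\,\|h_k\|_{s_{k+1}}^2\le\Gamma_k^8\,\|f_k\|_{s_k}^2=y_k^2\le y_k/2 .
\]
The last two displays prove (\ref{eq:induction}) for $k+1$.

By (\ref{eq:induction}) and (\ref{eq:increments}), the sequence $(b_k,i\Omega+Db_k,E_k)$ converges in $\calA_\sigma\times\calA_\sigma\times\C$, uniformly on $\calP_\xi$. The limit solves (\ref{eq:riccati}), since $f_k\to0$ and $\calF$ is continuous from $\calA_\sigma\times\C$ to $\calA_0$. By the properties of the map (\ref{eq:map}), every iterate is continuous on $\calP_\xi$ and holomorphic in $\eps$. Hence so is the limit. At $(\Omega_0,0)$ we have $f_0=0$, and all corrections vanish. \EP

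\section{Properties of the counterterm}\label{sec:counter}

By (\ref{eq:rho}) and continuity, we can reduce $\xi$ so that
\begin{equation}\label{eq:upper}
\im m\ge c,\qquad|m|\le C
\end{equation}
on the whole torus, for all parameters in $\calP_\xi$.

\begin{lemma}\label{lem:monotone}
Let $\eps\in(-\xi,\xi)$. Then $E(\Omega,\eps)$ is real for all $\Omega\in K_\xi$, and
\[
c\le\frac{E(\Omega,\eps)-E(\Omega',\eps)}{\Omega-\Omega'}\le C
\]
for all distinct $\Omega,\Omega'\in K_\xi$. \ES
\end{lemma}

\prova Let $(m,E)$ and $(m',E')$ correspond to $(\Omega,\eps)$ and $(\Omega',\eps)$, where for the moment $\Omega=\Omega'$ is allowed. Put $w=m-m'^*$. The potential $p_0+\eps p_1$ is real, so subtracting the conjugate of the equation for $m'$ from the equation for $m$ gives
\[
Dw+(m+m'^*)\,w+E-E'^*=0 .
\]
By (\ref{eq:upper}), $w$ takes its values in a fixed compact subset of the open upper half-plane. Thus $\log w$ is a smooth function on the torus, and $\Me{Dw/w}=0$. Divide the equation by $w$ and average. Since $\Me{m+m'^*}=i(\Omega-\Omega')$, the result is
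\begin{equation}\label{eq:identity}
\Omega-\Omega'=(E-E'^*)\,\Me{i/w}.
\end{equation}
Moreover $\re\Me{i/w}=\Me{|w|^{-2}\im w}$ lies between two positive constants. The choice $\Omega'=\Omega$ shows that $E$ is real. For $\Omega'\neq\Omega$, the real part of (\ref{eq:identity}) then gives the bounds. \EP

The function $E(\Omega_0,\cdot)$ is holomorphic and vanishes at $\eps=0$. If it vanishes identically we speak of the {\it null case}. Otherwise we speak of the {\it finite order case}, and call $j\ge1$ the order of its zero at the origin. By Cauchy's formula $\partial_\eps^jE$ is continuous on $\calP_\xi$. So in the finite order case we can reduce $\xi$ one last time to have
\begin{equation}\label{eq:order}
|\partial_\eps^jE(\Omega,\eps)|\ge c,\qquad c|\eps|^j\le|E(\Omega_0,\eps)|\le C|\eps|^j\qquad\text{on }\calP_\xi .
\end{equation}

\begin{defi}
Let $0<\eps_0<\xi$. A value $\eps\in[-\eps_0,\eps_0]$ is {\rm admissible} if $E(\Omega,\eps)=0$ for some $\Omega\in K_\xi$. This $\Omega$ is unique by Lemma~\ref{lem:monotone}, and we denote it by $\Omega(\eps)$. The set of admissible values is called $\calE_*$.
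\end{defi}

The graph of $\Omega(\cdot)$ is the zero set of $E$ in $K_\xi\times[-\eps_0,\eps_0]$, which is compact. Hence $\calE_*$ is compact and $\Omega(\cdot)$ is continuous on it.

\section{Measure of the admissible set}\label{sec:measure}

In this section we are in the finite order case. We shall see that a value of $\eps$ is lost only when $E(\cdot,\eps)$ changes sign across a gap of $K$. The first lemma will bound the loss due to one gap, and the second will sum over the gaps.

\begin{lemma}\label{lem:sublevel}
Let $F$ be a real $C^j$ function on a compact interval, with $|F^{(j)}|\ge\mu>0$. Then
\[
\meas\{x:\ |F(x)|\le y\}\le j\,\bigl((j+1)!\,y/\mu\bigr)^{1/j}
\]
for every $y>0$. \ES
\end{lemma}

\prova Suppose that the compact set $X=\{|F|\le y\}$ has measure $\ell>0$. Choose points $x_0<\dots<x_j$ in $X$ with $\meas(X\cap(-\infty,x_k])=k\ell/j$. Their mutual distances are at least $\ell/j$. By the mean value theorem for divided differences,
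\[
\frac{\mu}{j!}\le\biggl|\sum_{k=0}^j\frac{F(x_k)}{\prod_{l\ne k}(x_k-x_l)}\biggr|\le(j+1)\,y\,(j/\ell)^j ,
\]
which is the asserted bound on $\ell$. \EP

\begin{lemma}\label{lem:gaps}
Let $S(\delta)$ be the sum of $\Delta_\nu^{1/j}$ over all $\nu$ such that $I_\nu$ meets $[\Omega_0-\delta,\Omega_0+\delta]$. Then $S(\delta)\le C\exp(-c\,\delta^{-1/(2\tau)})$ for small $\delta>0$. \ES
\end{lemma}

\prova For such $\nu$, (\ref{eq:Delta}) gives
\[
|\omega\cdot\nu+2\Omega_0|\le2\delta+\Delta_\nu\le2\delta+\tfrac12|\omega\cdot\nu+2\Omega_0| .
\]
By (\ref{eq:dio}) it follows that $C_0(|\nu|+2)^{-\tau}\le4\delta$, so $|\nu|\ge N:=c\,\delta^{-1/\tau}$ for small $\delta$. Therefore
\[
S(\delta)\le e^{-\sqrt N/(2j)}\sum_{\nu\in\Z^{A+1}}e^{-\sqrt{|\nu|}/(2j)} ,
\]
and the last series converges. \EP

\begin{prop}\label{prop:measure}
If $\eps_0$ is small enough, $\calE_*$ contains a Cantor set $\calE$ which satisfies the bound in Theorem~\ref{theo:main}(a). \ES
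\end{prop}

\prova Let $0<r\le\eps_0$ and $\delta=Lr$, where $L$ is a large constant. Once $L$ is fixed, we take $\eps_0$ so small that $\delta\le\xi$ and $S(\delta)<\delta/2$ for all such $r$. Since $\Delta_\nu\le\Delta_\nu^{1/j}$, the set $[\Omega_0-\delta,\Omega_0+\delta]\setminus K$ has measure less than $\delta/2$. So there are $\Omega_\pm\in K$ with
\[
\delta/2\le\pm(\Omega_\pm-\Omega_0)\le\delta .
\]
For $\eps\in[-r,r]$ we have $|E(\Omega_0,\eps)|\le Cr$, and Lemma~\ref{lem:monotone} gives $\pm E(\Omega_\pm,\eps)\ge(cL/2-C)\,r$, with $c$ and $C$ independent of $L$. We fix $L$ so that this is positive.

Call {\it gaps} the connected components of $[\Omega_-,\Omega_+]\setminus K$. They do not depend on $\eps$. Let $\eps\in[-r,r]\setminus\calE_*$. On the compact set $K\cap[\Omega_-,\Omega_+]$ the function $E(\cdot,\eps)$ is continuous and increasing, takes both signs and has no zero. Thus there is a last point $a$ where it is negative and a first point $a'$ where it is positive, and $(a,a')$ is a gap. By Lemma~\ref{lem:monotone},
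\[
|E(a,\eps)|\le E(a',\eps)-E(a,\eps)\le C(a'-a).
\]
For a given gap, apply Lemma~\ref{lem:sublevel} to $F=E(a,\cdot)$, using (\ref{eq:order}). The values of $\eps$ with $|E(a,\eps)|\le C(a'-a)$ form a set of measure at most $C(a'-a)^{1/j}$. Each gap is the union of the intervals $I_\nu$ that it contains, and $x\mapsto x^{1/j}$ is subadditive. Consequently
\[
\meas\bigl([-r,r]\setminus\calE_*\bigr)\le C\sum_{\text{gaps }(a,a')}(a'-a)^{1/j}\le C\,S(Lr),
\]
and Lemma~\ref{lem:gaps} gives the required bound for $\calE_*$.

Suppose that $\calE_*$ contained a non-trivial interval. The continuous function $\Omega(\cdot)$ would take a constant value $\Omega$ on it, because $K$ has empty interior. Then $E(\Omega,\cdot)$ would vanish on that interval, contradicting (\ref{eq:order}). So $\calE_*$ is compact and nowhere dense. By the Cantor--Bendixson theorem it is the union of a perfect set $\calE$ and a countable set. This $\calE$ is a Cantor set and obeys the same measure bound. \EP

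\section{Properties of the solution}\label{sec:solution}

The next result applies both to the finite order case and to the null case.

\begin{prop}\label{prop:solution}
The conclusions of Theorem~\ref{theo:main}(b) hold for every $\eps\in\calE_*$, with $\Omega_\eps=\Omega(\eps)$. \ES
\end{prop}

\prova Take $b$ and $m$ from Proposition~\ref{prop:newton} at $\Omega=\Omega(\eps)$. As $E=0$, the function
\[
\phi(t)=e^{i\Omega t}\,e^{b(\omega t)-b(0)}
\]
solves (\ref{eq:hill}), and its second factor belongs to $\calA_\sigma$. Define
\begin{equation}\label{eq:defu}
u=\phi_0^2\,\frac{m_0-m}{\eps}\quad\text{if }\eps\neq0,\qquad u=\phi_0^2\,G_0p_1\quad\text{if }\eps=0 .
\end{equation}
In both cases $u$ is $e^{2i\Omega_0t}$ times an element of $\calA_\sigma$. For $\eps\ne0$, equations (\ref{eq:m0}) and (\ref{eq:riccati}) give
\[
\eps\dot u=\phi_0^2\,(D+2m_0)(m_0-m)=\phi_0^2\bigl(\eps p_1+(m_0-m)^2\bigr)=\eps R+\eps^2Qu^2 .
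\]
For $\eps=0$ we have $\dot u=\phi_0^2(D+2m_0)G_0p_1=R$, and also $\Omega=\Omega_0$ and $m=m_0$. Hence in all cases $u$ solves (\ref{eq:u}) and $g=i\eps Qu=i(m_0-m)$. Integrating the last relation gives (\ref{eq:g}). Averaging it gives $\Omega_0+\Me{g}=\Omega\in\R$.

To prove reducibility, write (\ref{eq:hill}) as a first order system for $x=(\phi,\dot\phi)$. The real analytic matrix
\[
B=\begin{pmatrix}\re e^b&\im e^b\\ \re(me^b)&\im(me^b)\end{pmatrix}
\]
on $\T^{A+1}$ has determinant $|e^b|^2\im m$, which is positive by (\ref{eq:upper}). The real and imaginary parts of the solution $e^{i\Omega t}(e^b,me^b)$ are the columns of
\[
B(\omega t)\,e^{\Omega Jt},\qquad J=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.
\]
So the substitution $x=B(\omega t)z$ turns the system into $\dot z=\Omega Jz$. \EP

In the finite order case, apply Lemma~\ref{lem:monotone} to the pair $\Omega(\eps),\Omega_0$. It shows that $|\Me{g}|=|\Omega(\eps)-\Omega_0|$ lies between two constant multiples of $|E(\Omega_0,\eps)|$. By (\ref{eq:order}),
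\begin{equation}\label{eq:shift}
c|\eps|^j\le|\Me{g}|\le C|\eps|^j,\qquad\eps\in\calE .
\end{equation}
Together with Propositions~\ref{prop:measure} and~\ref{prop:solution}, this proves (a), (b) and the first alternative of (c) in that case.

\section{Null counterterm}\label{sec:null}

In the null case every $\eps\in[-\eps_0,\eps_0]$ is admissible, with $\Omega(\eps)=\Omega_0$. We take $\calE=[-\eps_0,\eps_0]$. Then (a) is trivial, and Proposition~\ref{prop:solution} gives (b) with $\Me{g}=0$. The solutions are analytic in $\eps$ because $b(\Omega_0,\eps)$ and $m(\Omega_0,\eps)$ are. The two expressions in (\ref{eq:defu}) match at $\eps=0$, since differentiating (\ref{eq:riccati}) there gives $\partial_\eps m=-G_0p_1$. This is the second alternative of (c).

It remains to prove the last sentence of (c). If $\Me{g}=0$ for some non-zero $\eps\in\calE$, then (\ref{eq:shift}) rules out the finite order case. In Ref.~\cite{GCB} the condition $\Me{g}=0$ is imposed on the Lindstedt series, that is, on the formal solution $\hat u=\sum_k\eps^ku^{(k)}$ of (\ref{eq:u}) whose coefficients have zero average. The following lemma covers that formulation.

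\begin{lemma}
The formal series $i\eps\Me{Q\hat u}$ and the Taylor series $E(\Omega_0,\eps)=\sum_{k\ge1}\eps^kE^{(k)}$ vanish to the same order, finite or infinite. \ES
\end{lemma}

\prova By induction in (\ref{eq:u}), each $u^{(k)}$ is $e^{2i\Omega_0t}$ times an analytic function on $\T^{A+1}$. Therefore $\hat m=m_0-\eps Q\hat u$ is a formal series with analytic coefficients $\hat m^{(k)}$ on $\T^{A+1}$. It satisfies $D\hat m+\hat m^2+p_0+\eps p_1=0$, which means
\[
\hat m^{(k)}=-G_0\Bigl(\delta_{k,1}\,p_1+\sum_{0<l<k}\hat m^{(l)}\hat m^{(k-l)}\Bigr),\qquad k\ge1 .
\]
By (\ref{eq:riccati}), the Taylor coefficients $m^{(k)}$ of $m(\Omega_0,\eps)$ obey the same recursion with $E^{(k)}$ added inside the bracket. They have zero average for $k\ge1$, because $\Me{m}=i\Omega_0$.

Suppose that $E^{(l)}=0$ for all $l<k$. Then the two series agree below order $k$, and $\hat m^{(k)}=m^{(k)}+E^{(k)}G_01$. The coefficient of $\eps^k$ in $i\eps\Me{Q\hat u}$ is thus
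\[
-i\Me{\hat m^{(k)}}=-iE^{(k)}\Me{G_01}=-\tfrac12\Me{1/\rho}\,E^{(k)} ,
\]
by (\ref{eq:twist}). It vanishes exactly when $E^{(k)}$ does. \EP

So, if $\Me{g}$ vanishes to all orders, the holomorphic function $E(\Omega_0,\cdot)$ vanishes identically and we are in the null case. The proof of Theorem~\ref{theo:main} is complete.

\end{document}
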